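\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\begin{document}
\title{Exact entropy evolution in the interior of an evaporating\\ rotating BTZ black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entropy $S_\Sigma$ of a scalar field inside a rotating BTZ black hole has been reported to obey $dS_\Sigma=-F\,dS_{BH}$, with an evolution function $F$ that diverges with the mass. That relation assumes a thermal WKB gas in the interior, black body emission and constant angular momentum. We remove these three assumptions and keep the quasi-static approximation. For a massless conformally coupled field with transparent boundary conditions, we compute the interior entropy from the exact modes in the Unruh state and prove that $1<F<8$ for every mass and every subextremal spin. Without rotation, $F=2$ exactly, although every partial wave has a nontrivial greybody factor. With rotation, $|F-2|\le34e^{-\pi r_+/l}$ for $r_+\ge l$. Up to corrections of the same order, the inner horizon radius is conserved and the interior entropy density is $3\zeta(3)/(4\pi^4l^2)$. We also bound the maximal volume of the evaporating geometry from both sides, without assuming that the hypersurface is symmetric. For a large black hole it is proportional to the Bekenstein-Hawking entropy that has been lost.

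\textbf{Keywords:} BTZ black hole, maximal volume, interior entropy, greybody factor, Hawking radiation.
\end{abstract}

\section{Introduction}

A round ball in flat space-time is the largest space-like hypersurface spanning its boundary sphere. Christodoulou and Rovelli (CR) \cite{CR} used this property to define the volume inside a black hole. For a Schwarzschild black hole of mass $m$ they found $V\simeq3\sqrt3\pi m^2v$ at late advanced time $v$. Estimates for rotating and evaporating black holes followed \cite{BJ,Ong,CDL}. For the stationary Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ,Carlip}, the growth rate is $\pi\sqrt{m^2l^2-J^2}$ \cite{MGN}; see also Refs.~\cite{Couch,MZhang}.

Zhang \cite{Zhang} assigned an entropy $S_\Sigma$ to the scalar modes in the CR volume, and Wang, Jiang and Liu \cite{WJL} compared its variation with that of the Bekenstein-Hawking entropy $S_{BH}$ of a Kerr black hole. Ali, Kamran and Khan \cite{AKK} made this comparison for the rotating BTZ black hole. They obtained
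\begin{equation}\label{old}
dS_\Sigma=-F\,dS_{BH},\qquad
F\propto\sqrt{\frac{m\,(3X^2+\sqrt{3X^2+1}-1)}{1+X}},\qquad X=\sqrt{1-\frac{J^2}{m^2l^2}},
\end{equation}
and took the divergence of $F$ at large mass to be characteristic of $2+1$ dimensions. A near-extremal estimate of the same kind appears in Ref.~\cite{MGN}, and the subject is reviewed in Ref.~\cite{Review}. Besides slow evaporation, Eq.~(\ref{old}) needs three assumptions:
\begin{itemize}
\item the interior modes form a gas at the Hawking temperature and can be counted by the WKB method;
\item the horizon radiates as a black body;
\item the radiation carries no angular momentum.
\end{itemize}
The recent evaporation model of Ref.~\cite{RRSV} lets $J$ vary, but it keeps the black body law and has constant $J/m$.

In this work we replace all three assumptions by a solution of the field equation. The field is massless and conformally coupled, and it leaves through a transparent AdS boundary. We take $S_\Sigma$ to be the von Neumann entropy of the interior modes in the state that produces the Hawking radiation. Our main result is
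\begin{equation}\label{main}
\begin{aligned}
&F=2 &&\text{for $J=0$ and all $m>0$},\\
&|F-2|\le34\,e^{-\pi r_+/l} &&\text{for $r_+\ge l$ and all $|J|<ml$},\\
&1<F<8 &&\text{for all $m>0$ and $|J|<ml$}.
\end{aligned}
\end{equation}
We also find how the spin evolves, and we relate the entropy to the maximal volume of the time-dependent geometry.

The method of comparing the entropy of Hawking radiation with the loss of $S_{BH}$ is due to Zurek and Page \cite{Zurek,Page83}. The ratio $2$ is well known in two-dimensional models without backscattering \cite{KVM,FPST}, and a one-channel description has been applied to the BTZ black hole \cite{Landauer}. Greybody factors generally change the ratio \cite{Page83,HKLT}. Here there are infinitely many channels, each with a barrier, and the value $2$ results from the sum rule (\ref{sumrule}) proved below.

Section \ref{S2} treats the metric and the interior volume. Section \ref{S3} derives the entropy and proves Eq.~(\ref{main}). Section \ref{S4} discusses the end point of the evaporation, other boundary conditions and the origin of the divergence in Eq.~(\ref{old}). Section \ref{S5} concludes.

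\section{Metric of the evaporating BTZ black hole and its interior volume}\label{S2}

We set $8G=\hbar=1$, so that a semiclassical AdS radius has $l\gg1$. We choose the orientation so that $0\le J<ml$. As in Refs.~\cite{Ong,CDL}, the evaporating interior is modelled by an ingoing Vaidya metric. Its rotating form in $2+1$ dimensions is \cite{CCM}
\begin{equation}\label{metric}
ds^2=-f\,dv^2+2\,dv\,dr+r^2\Big(d\phi-\frac{J(v)}{2r^2}dv\Big)^2,\qquad
f=\frac{r^2}{l^2}-m(v)+\frac{J(v)^2}{4r^2}.
\end{equation}
The zeros $r_\pm$ of $f$ determine the thermodynamic quantities. With $D=r_+^2-r_-^2$,
\begin{equation}\label{thermo}
m=\frac{r_+^2+r_-^2}{l^2},\quad J=\frac{2r_+r_-}{l},\quad
T=\frac{D}{2\pi l^2r_+},\quad \Omega=\frac{r_-}{lr_+},\quad S_{BH}=4\pi r_+ .
\end{equation}
We also define
\begin{equation}
R=l\sqrt{\frac m2},\qquad h=\frac12\sqrt{m^2l^2-J^2}=\frac{D}{2l}=\frac{R^2X}{l},
\end{equation}
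so that $r_\pm^2=R^2(1\pm X)$. A prime will denote $d/dv$.

Let the collapse end at $v=0$. As usual, we leave out the part of the hypersurface inside the collapsing matter. A space-like hypersurface is transverse to the null lines of constant $(v,\phi)$, so we describe it by a positive Lipschitz function $r(v,\phi)$ on $0\le v\le v_1$. It must end on the horizon, $r(v_1,\phi)=r_+(v_1)$, while its inner end is free. Let $V(v_1)$ be the supremum of the volumes of all such hypersurfaces, axially symmetric or not. The volume element is $\sqrt Y\,dv\,d\phi$, where
\begin{align}
Y&=r^2\Big(m-\frac{r^2}{l^2}+2\partial_vr\Big)-\Big(\partial_\phi r-\frac J2\Big)^2\nonumber\\
&=h^2-\frac{(R^2-r^2)^2}{l^2}+\frac23\,\partial_v(r^3)+J\,\partial_\phi r-(\partial_\phi r)^2 .\label{Y}
\end{align}
For constant $m$ and $J$, the best hypersurface of constant radius is therefore $r=R$, as found in Ref.~\cite{MGN}. (The radius used in Ref.~\cite{AKK} maximizes $-r^4f$ instead of $-r^2f$.) This suggests comparing $V$ with
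\begin{equation}\label{VS}
V_\Sigma(v_1)=2\pi\int_0^{v_1}h\,dv=\frac\pi l\int_0^{v_1}D\,dv .
\end{equation}
We make the comparison for any $C^1$ history that satisfies
\begin{equation}\label{slow}
R'\le0,\qquad h'\le0,\qquad \frac{l^2}{8}\Big(\frac{h'}{h}\Big)^2\le|R'|<\frac{R^2X^2}{2l^2}.
\end{equation}
These conditions will be verified for Hawking evaporation in Section \ref{S3}. Write $X_*$ for the minimum of $X$ on $[0,v_1]$.

For the upper bound, put $z=R^2-r^2$ and $u=r^3-R^3$. Use $\sqrt Y\le h+(Y-h^2)/(2h)$ and discard the last term of Eq.~(\ref{Y}). This gives
\begin{equation}\label{point}
\sqrt Y\le h+\partial_v\Big(\frac{u}{3h}\Big)+\partial_\phi\Big(\frac{Jr}{2h}\Big)
-\frac{l|R'|}{X}+\frac1{2h}\Big[-\frac{z^2}{l^2}+\frac23\frac{h'}{h}u\Big].
\end{equation}
If $r\ge R$, the bracket is not positive. If $r<R$, then $|u|/z=R+r^2/(R+r)\le3R/2$, so the bracket is at most
\[
-\frac{z^2}{l^2}+R\Big|\frac{h'}{h}\Big|z\le\frac{l^2R^2}{4}\Big(\frac{h'}h\Big)^2 .
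\]
In both cases the last term of Eq.~(\ref{point}) is at most $l^3(h'/h)^2/(8X)$. By Eq.~(\ref{slow}), the last two terms together are not positive. We now integrate, and use $u\ge-R^3$ at $v=0$ and $(1+X)^{3/2}-1\le2X$ at $v=v_1$:
\[
V-V_\Sigma\le\frac{2\pi}{3}\left[\frac{r_+^3-R^3}{h}\Big|_{v_1}+\frac{R^3}{h}\Big|_{0}\right]
\le\frac{2\pi l}{3}\left[2R(v_1)+\frac{R(0)}{X(0)}\right]\le\frac{2\pi lR(0)}{X_*}.
\]

For the lower bound, take the hypersurface $\Sigma$ given by $r=R(v)$. On it $Y=h^2-2R^2|R'|$, which is positive by Eq.~(\ref{slow}). Hence $\Sigma$ is space-like and $\sqrt Y\ge Y/h=h-2l|R'|/X$. Join $\Sigma$ to the horizon by letting $r$ rise linearly during a final interval of $v$. This piece is space-like when the interval is short, because $\partial_vr$ is then large and positive. Shrinking the interval gives $V\ge V_\Sigma-4\pi lR(0)/X_*$. Thus
\begin{equation}\label{volume}
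|V-V_\Sigma|\le\frac{4\pi l\,R(0)}{X_*}.
\end{equation}
The error depends on the duration $v_1$ only through $X_*$.

\section{Entropy of the scalar field and its evolution relation with the Bekenstein-Hawking entropy}\label{S3}

A black hole in AdS evaporates only if radiation can cross the boundary. We therefore take the massless field to be conformally coupled, $(\Box-\mathcal R/8)\Phi=0$, where $\mathcal R$ is the scalar curvature. The WKB count of Ref.~\cite{AKK} does not distinguish this field from a minimally coupled one. The model is specified by two conditions.
\begin{itemize}
\item The boundary is transparent \cite{AIS,Steif}, and the field is in the Unruh state \cite{Unruh}, in which no quanta are sent towards the black hole.
\item The evaporation is quasi-static. All rates at time $v$ are those of the stationary black hole with parameters $m(v)$ and $J(v)$, as in Ref.~\cite{Page76}.
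\end{itemize}
No further approximation is made in this section.

We first solve the field equation. Let $(t,r,\varphi)$ be the usual stationary coordinates of the exterior, and put
\[
\tau=\frac{r_+t}{l^2}-\frac{r_-\varphi}{l},\qquad \chi=\frac{r_+\varphi}{l}-\frac{r_-t}{l^2},\qquad
\coth^2x=\frac{r^2-r_-^2}{D},\quad x<0 .
\]
The metric becomes
\begin{equation}\label{conf}
ds^2=l^2\coth^2x\left[\frac{-d\tau^2+dx^2}{\cosh^2x}+d\chi^2\right].
\end{equation}
The horizon is at $x=-\infty$ and the AdS boundary is at $x=0$. The metric in brackets has scalar curvature $2$ and is analytic across $x=0$. Transparency means that the conformally rescaled field propagates on it for all real $x$. The region $x>0$ acts as the absorber.

Write the rescaled field as $\psi(x)\exp[i(p\chi-s\tau)/2\pi]$. This mode is proportional to $e^{-i\omega t+in\varphi}$, with
\begin{equation}\label{quantum}
\omega=\frac{r_+s+r_-p}{2\pi l^2},\qquad n=\frac{r_-s+r_+p}{2\pi l}\in\mathbb Z,\qquad s=\frac{\omega-n\Omega}{T},
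\end{equation}
and it has positive norm for $s>0$. The field equation reduces to
\begin{equation}\label{radial}
\frac{d^2\psi}{dx^2}+\left[\frac{s^2}{4\pi^2}-\Big(\frac{p^2}{4\pi^2}+\frac14\Big)\frac1{\cosh^2x}\right]\psi=0 .
\end{equation}
The barrier $(k^2+\frac14)/\cosh^2x$ transmits a wave of wave number $k_0$ with probability $\sinh^2\pi k_0/(\sinh^2\pi k_0+\cosh^2\pi k)$ \cite{LL}. The greybody factor is therefore
\begin{equation}\label{grey}
\Gamma(s,p)=\frac{\cosh s-1}{\cosh s+\cosh p}.
\end{equation}

We next find the entropy of the modes on $\Sigma$. In the stationary geometry, $r=R$ is a Cauchy surface of the region $r_-<r<r_+$, and it is invariant under translations of $v$ and $\phi$. The field on it splits into independent sectors, one for each pair $\pm(\omega,n)$. We label a sector by the member with $s>0$. Each sector contains two oscillators. By conservation of the Klein-Gordon product, they can be chosen as the mode that has fallen through the horizon and the Hawking partner mode behind it.

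In the Unruh state different sectors are uncorrelated. The partner and the mode leaving the horizon on the outside are in the pure state $\sqrt{1-e^{-s}}\sum_je^{-js/2}|j\rangle|j\rangle$, and the mode arriving from $x=+\infty$ is empty \cite{Hawking,Wald,Unruh}. The barrier mixes the two exterior modes unitarily into an escaping mode and the infalling mode. The escaping mode is then thermal, with mean occupation
\begin{equation}\label{nu}
\nu(s,p)=\frac{\Gamma}{e^s-1}=\frac{1-e^{-s}}{2(\cosh s+\cosh p)}=\frac{P_s(p)}{e^s+1},
\qquad P_\theta(p)\equiv\frac{\sinh\theta}{\cosh\theta+\cosh p}.
\end{equation}
The escaping, infalling and partner modes are jointly pure. The two interior oscillators thus have the same von Neumann entropy as the escaping mode,
\begin{equation}\label{g}
g(\nu)=\ln(1+\nu)+\nu\ln(1+1/\nu).
\end{equation}
This value is unchanged by Bogoliubov transformations within the sector, so it requires no notion of particle or temperature in the interior.

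A stretch $dv$ of $\Sigma$ contains $dv\,d\omega/2\pi$ sectors for each $n$. The mode entropy $S_\Sigma$ is the sum of their entropies, counted from $v=0$. To write such sums compactly, set
\begin{equation}\label{bracket}
y=\frac{r_+}{l},\qquad a=\frac{r_-}{r_+},\qquad\delta=\frac{2\pi}{y},\qquad
\langle G\rangle=\delta\sum_{n\in\mathbb Z}\int_0^\infty G(s,n\delta-as)\,ds .
\end{equation}
At fixed $n$, Eq.~(\ref{quantum}) gives $p=n\delta-as$ and $d\omega=T\,ds$. Hence $\sum_n\int G\,d\omega/2\pi=D\langle G\rangle/(8\pi^3l^3)$, and
\begin{equation}\label{dS}
S_\Sigma'=\frac{D}{8\pi^3l^3}\langle g(\nu)\rangle,\qquad
m'=-\frac{D}{8\pi^3l^3}\langle\omega\nu\rangle,\qquad
J'=-\frac{D}{8\pi^3l^3}\langle n\nu\rangle .
\end{equation}
On the other hand, $m'=2(r_+r_+'+r_-r_-')/l^2$ and $J'=2(r_-r_+'+r_+r_-')/l$. Comparison with Eq.~(\ref{quantum}) yields
\begin{equation}\label{flow}
r_+'=-\frac{D\,\langle s\nu\rangle}{32\pi^4l^3},\qquad r_-'=-\frac{D\,\langle p\nu\rangle}{32\pi^4l^3}.
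\end{equation}
For $a=0$ we have $\langle p\nu\rangle=0$, so a static black hole stays static. The evolution relation, with the loss of angular momentum included, is
\begin{equation}\label{F}
dS_\Sigma=-F\,dS_{BH},\qquad F(m,J)=\frac{\langle g(\nu)\rangle}{\langle s\nu\rangle}.
\end{equation}

To evaluate $F$, we express $g(\nu)$ as a positive superposition of the functions $P_\theta$. For $A,b>0$, direct integration gives
\[
g(b/A)=\int_0^\infty\min\Big(1,\frac b\xi\Big)\frac{d\xi}{A+\xi}.
\]
Choose $b=(1-e^{-s})/2$ and $A=\cosh s+\cosh p$, and substitute $\xi=\cosh\theta-\cosh s$. Then
\begin{equation}\label{rep}
g(\nu(s,p))=\int_s^\infty K(s,\theta)P_\theta(p)\,d\theta,\qquad
K(s,\theta)=\min\Big(1,\frac{1-e^{-s}}{2\cosh\theta-2\cosh s}\Big).
\end{equation}
The kernel $K$ does not depend on $p$, and its integral over $s$ is elementary. Put $w=e^s$ and $q=e^{-\theta}$. We have $K<1$ exactly when $w<w_1=q^{-1}+q-1$, and $1<w_1<e^\theta$. In that range,
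\[
K\,ds=\frac{(w-1)\,dw}{w(w-q)(q^{-1}-w)}
=\left[\frac1w-\frac1{1+q}\,\frac1{w-q}+\frac q{1+q}\,\frac1{q^{-1}-w}\right]dw .
\]
Both $1/(w-q)$ and $1/(q^{-1}-w)$ integrate to $\theta$ over $1<w<w_1$. The remaining range, where $K=1$, contributes $\theta-\ln w_1$. Therefore
\begin{equation}\label{Kint}
\int_0^\theta K(s,\theta)\,ds=\theta-\theta\,\frac{1-q}{1+q}=\frac{2\theta}{e^\theta+1}.
\end{equation}
Now integrate Eq.~(\ref{rep}) over $s$. The integrand is positive, so the order of integration may be exchanged. Equations (\ref{Kint}) and (\ref{nu}) give the sum rule
\begin{equation}\label{sumrule}
\boxed{\;\int_0^\infty g(\nu(s,p))\,ds=2\int_0^\infty s\,\nu(s,p)\,ds\quad\text{for every real }p.\;}
\end{equation}
When $J=0$, the variable $p=n\delta$ is constant in each partial wave. Each partial wave then adds to the interior exactly twice the entropy that it removes from the horizon. This proves the first line of Eq.~(\ref{main}).

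When $J\ne0$, $p$ varies with $s$, and we use Poisson summation. The function $P_\theta$ is smooth and decays exponentially. Its Fourier transform is \cite{GR}
\[
\widehat P_\theta(\kappa)=\int_{-\infty}^\infty P_\theta(p)e^{-i\kappa p}dp=\frac{2\pi\sin\theta\kappa}{\sinh\pi\kappa},\qquad \widehat P_\theta(0)=2\theta .
\]
For any shift $c$, it follows that
\begin{equation}\label{poisson}
\Pi(\theta,c)\equiv\delta\sum_nP_\theta(n\delta-c)=2\theta+4\pi\sum_{j\ge1}\frac{\sin(jy\theta)\cos(jyc)}{\sinh\pi jy}.
\end{equation}
Thus $|\Pi-2\theta|\le4\pi\epsilon$, where $\epsilon=\sum_{j\ge1}1/\sinh\pi jy$. For $y\ge1$,
\[
\epsilon\le\frac{2e^{-\pi y}}{(1-e^{-\pi})(1-e^{-2\pi})}<2.1\,e^{-\pi y}.
\]
The transform of $pP_\theta(p)$ is $i\,d\widehat P_\theta/d\kappa$, which vanishes at $\kappa=0$. In the same way, for $y\ge1$,
\begin{equation}\label{poisson2}
\Big|\delta\sum_n(n\delta-c)P_\theta(n\delta-c)\Big|\le4\pi\epsilon\,(\theta+\pi\coth\pi).
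\end{equation}
Equations (\ref{nu}) and (\ref{rep}) give
\[
\langle s\nu\rangle=\int_0^\infty\frac{s\,\Pi(s,as)}{e^s+1}\,ds,\qquad
\langle g(\nu)\rangle=\int_0^\infty d\theta\int_0^\theta K(s,\theta)\,\Pi(\theta,as)\,ds .
\]
The integrals $\int_0^\infty s^k(e^s+1)^{-1}ds$ equal $\ln2$, $\pi^2/12$ and $3\zeta(3)/2$ for $k=0,1,2$. Using them with Eqs.~(\ref{Kint}), (\ref{poisson}) and (\ref{poisson2}), we find, for $y\ge1$ and every $a$,
\begin{align}
|\langle s\nu\rangle-3\zeta(3)|&\le\tfrac13\pi^3\epsilon\le22\,e^{-\pi y},\label{e1}\\
|\langle g(\nu)\rangle-6\zeta(3)|&\le\tfrac23\pi^3\epsilon\le44\,e^{-\pi y},\label{e2}\\
|\langle p\nu\rangle|&\le4\pi\epsilon\big(\tfrac1{12}\pi^2+\pi\ln2\,\coth\pi\big)\le80\,e^{-\pi y}.\label{e3}
\end{align}
In particular $\langle s\nu\rangle\ge3\zeta(3)-22e^{-\pi}>2.65$. Substitution in Eqs.~(\ref{F}) and (\ref{flow}) yields
\begin{equation}\label{large}
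\boxed{\;|F-2|\le34\,e^{-\pi r_+/l},\qquad\Big|\frac{dr_-}{dr_+}\Big|\le31\,e^{-\pi r_+/l}\qquad(r_+\ge l).\;}
\end{equation}
This proves the second line of Eq.~(\ref{main}). The constants do not deteriorate near extremality.

It remains to bound $F$ for all masses. Since $\Gamma\le1$, we have $\ln(1+1/\nu)\ge s$. Hence $g(\nu)>s\nu$ and $F>1$. For $y\ge1$, Eq.~(\ref{large}) gives $F<4$. For $y\le1$ we have $\delta\ge2\pi$. A positive even function that decreases with $|p|$ obeys $\sum_nG(n\delta-c)\le G(0)+\delta^{-1}\int G\,dp$, because an interval of length $L$ contains at most $1+L/\delta$ lattice points. Apply this to $g(\nu)$ at fixed $s$, and use Eq.~(\ref{sumrule}) and $P_s(0)\le1$:
\[
\frac{\langle g(\nu)\rangle}{\delta}\le2\int_0^\infty\frac{s\,ds}{e^s+1}+\frac{6\zeta(3)}{2\pi}=\frac{\pi^2}{6}+\frac{3\zeta(3)}{\pi}<2.8 .
\]
In the denominator, keep only $n=0$ and use $\cosh as\le\cosh s$:
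\[
\frac{\langle s\nu\rangle}{\delta}\ge\int_0^\infty\frac{s(1-e^{-s})}{4\cosh s}\,ds=\frac{\mathcal C}{2}-\frac{\pi^2}{96}>0.35,
\]
where $\mathcal C=0.9159\ldots$ is Catalan's constant. Hence $F<8$, and the proof of Eq.~(\ref{main}) is complete.

Finally, we connect the entropy with the volume. Equations (\ref{VS}), (\ref{dS}) and (\ref{e2}) give the entropy density
\begin{equation}\label{density}
\frac{dS_\Sigma}{dV_\Sigma}=\frac{\langle g(\nu)\rangle}{8\pi^4l^2}=\sigma\big[1+O(e^{-\pi y})\big],\qquad\sigma=\frac{3\zeta(3)}{4\pi^4l^2}.
\end{equation}
To replace $V_\Sigma$ by the maximal volume $V$, we must check Eq.~(\ref{slow}). Suppose that $r_+(v_1)\ge2l$ and $X_*\ge1/(200\,l)$. Write $r_+'=-\alpha D/l^2$. Then $0<\alpha<1/(800\,l)$ by Eqs.~(\ref{flow}) and (\ref{e1}), and $|dr_-/dr_+|<0.06$ by Eq.~(\ref{large}). It follows that
\[
R'=-c_1\frac{\alpha r_+RX}{l^2},\qquad\frac{h'}{h}=-2c_2\frac{\alpha r_+}{l^2},\qquad0.94\le c_1,c_2\le1.06 .
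\]
Both are negative. The remaining conditions in Eq.~(\ref{slow}) become $X\ge c_2^2\alpha r_+/(2c_1R)$ and $X>2c_1\alpha r_+/R$. They hold because $r_+\le\sqrt2R$ and $X>4\alpha$.

Let $\Delta S=S_{BH}(0)-S_{BH}(v_1)$. From Eqs.~(\ref{VS}) and (\ref{flow}), $\sigma\,dV_\Sigma=-[6\zeta(3)/\langle s\nu\rangle]\,dS_{BH}$. By Eq.~(\ref{e1}), the factor in brackets differs from $2$ by at most $17e^{-\pi y}$. We integrate this relation and Eq.~(\ref{F}), using $dS_{BH}=4\pi l\,dy$, and then apply Eq.~(\ref{volume}). The result is
\begin{align}
|S_\Sigma-2\Delta S|&\le136\,l\,e^{-\pi r_+(v_1)/l},\label{intS}\\
|\sigma V-2\Delta S|&\le68\,l\,e^{-\pi r_+(v_1)/l}+\frac{r_+(0)}{8\,l\,X_*}.\label{intV}
\end{align}
A large semiclassical black hole therefore gains a volume $8\pi^4l^2/(3\zeta(3))$ for each unit of Bekenstein-Hawking entropy that it loses, whatever its mass and spin.

\section{Remarks and discussion}\label{S4}

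Equation (\ref{large}) determines the fate of the spin. As long as $r_+\ge l$, integration gives
\begin{equation}\label{drift}
|r_-(v)-r_-(0)|\le10\,l\,e^{-\pi r_+(v)/l}.
\end{equation}
The nearly conserved quantity is thus $J/S_{BH}=r_-/(2\pi l)$, and not $J$ or $J/m$. Suppose that $r_-(0)\ge2l$. Then Eq.~(\ref{drift}) keeps $r_+>r_->3l/2$, so it holds for all $v$. The radius $r_+$ decreases to a limit $r_\infty$, and $r_-$ converges by Eq.~(\ref{large}). Since $\langle s\nu\rangle>2.65$, Eq.~(\ref{flow}) forces $D\to0$. This takes infinite time, because $D'/D$ is bounded. The quasi-static evolution therefore tends to an extremal black hole, with $|r_\infty-r_-(0)|\le10\,le^{-\pi r_\infty/l}$. The interior entropy tends to the finite value
\[
S_\Sigma(\infty)=8\pi\,[r_+(0)-r_-(0)]+O\big(l\,e^{-\pi r_\infty/l}\big).
\]

The absorber in Eq.~(\ref{conf}) is the continuation of the exterior and rotates with the black hole. The absence of a divergence does not depend on this feature. To see this, replace the bracket in Eq.~(\ref{conf}) by $-d\tau^2+dx^2+d\chi^2$ for $x>0$. Since
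\[
-d\tau^2+d\chi^2=\frac{D}{l^4}\,(-dt^2+l^2d\varphi^2),
\]
this is, up to a constant scale, a static flat half-cylinder that is independent of $m$ and $J$. The joined metric has continuous first derivatives, so no surface term arises. The potential in Eq.~(\ref{radial}) becomes $p^2/4\pi^2$ for $x>0$. The modes that escape have $s>|p|$, which is equivalent to $\omega l>|n|$.

The new greybody factor again depends only on $(s,p)$ and is even in $p$. It is continuous and positive for $|p|<s$ and vanishes for $|p|>s$. Equations (\ref{dS})--(\ref{F}) hold for any $\Gamma\le1$ with these properties, with $\nu=\Gamma/(e^s-1)$. Let $G$ be one of $g(\nu)$, $s\nu$ and $p\nu$. At fixed $s$, the sum in Eq.~(\ref{bracket}) is a Riemann sum, and it tends to $\int G\,dp$ as $\delta\to0$, uniformly in the shift $as$. For $\delta\le1$ it is bounded by $(2s+1)\,g(1/(e^s-1))$, which is integrable. Dominated convergence gives, uniformly in the spin,
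\begin{equation}
F\longrightarrow\frac{\iint g(\nu)\,ds\,dp}{\iint s\nu\,ds\,dp}\in(1,\infty),\qquad
\frac{dr_-}{dr_+}\longrightarrow0\qquad\text{as }\frac{r_+}{l}\to\infty .
\end{equation}
The entropy density likewise tends to a constant multiple of $l^{-2}$. The limiting constants do depend on the absorber. For example, $\Gamma=1$ on $|p|<s$ gives $F\to6\zeta(3)/(4\zeta(3))=3/2$.

We can now locate the origin of the divergence in Eq.~(\ref{old}). Take $J=0$ and $y=\sqrt m\gg1$. The thermal gas of Ref.~\cite{AKK} has entropy density $3\zeta(3)T^2/(4\pi)=(\pi/4)y^2\sigma$, which exceeds Eq.~(\ref{density}) by a factor of order $y^2$. The reason is that $T$ refers to the Killing parameter $v$, whereas proper length along $\Sigma$ is $y\,dv/\sqrt2$. Proper wavelengths on $\Sigma$ are therefore of order $l$ at every large mass. The black body luminosity, proportional to $r_+T^3$, is also too large, by a factor of order $y$. Indeed, Eq.~(\ref{dS}) gives $-m'\simeq3\zeta(3)\,lT^3/(2\pi)$, so the effective size of the emitter is $l$, as Page found in higher dimensions \cite{Page18}. The quotient of the two factors is $y=\sqrt m$, which is the growth seen in Eq.~(\ref{old}).

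The results have the limits of the model. We have assumed the quasi-static description and the Vaidya form of the metric, and have not derived them from the semiclassical Einstein equations. For large black holes the quasi-static condition $|D'/D|\ll T$ amounts to $X\gg\alpha$, so the last stage of the approach to extremality is outside its range. Also, $S_\Sigma$ is the extensive semiclassical entropy of the interior modes. It omits the short-distance entanglement at the ends of $\Sigma$ and all nonperturbative gravitational effects.

\section{Conclusions}\label{S5}

We have derived the evolution relation between the interior entropy and the Bekenstein-Hawking entropy of a rotating BTZ black hole from the exact field modes, including the greybody factors and the loss of angular momentum. With a transparent boundary, the evolution function is bounded for all masses and spins. It equals $2$ without rotation, and with rotation it approaches $2$ exponentially in $r_+/l$. The divergence reported earlier comes from the thermal gas and black body assumptions.

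A large black hole evaporates at nearly fixed inner horizon radius, and its interior obeys
\[
S_\Sigma\simeq\frac{3\zeta(3)}{4\pi^4l^2}\,V\simeq2\,[S_{BH}(0)-S_{BH}(v)],
\]
with the explicit errors (\ref{intS}) and (\ref{intV}). The interior entropy overtakes $S_{BH}$ when $r_+$ has fallen to two thirds of its initial value. Up to exponentially small corrections, this happens only if the initial radii satisfy $r_-<2r_+/3$, that is, $J/(ml)<12/13$. A black hole that starts with a larger spin approaches extremality before its interior modes carry more entropy than its horizon.

\begin{thebibliography}{99}
\bibitem{CR} M. Christodoulou and C. Rovelli, Phys. Rev. D \textbf{91}, 064046 (2015).
\bibitem{BJ} I. Bengtsson and E. Jakobsson, Mod. Phys. Lett. A \textbf{30}, 1550103 (2015).
\bibitem{Ong} Y. C. Ong, Gen. Rel. Grav. \textbf{47}, 88 (2015).
\bibitem{CDL} M. Christodoulou and T. De Lorenzo, Phys. Rev. D \textbf{94}, 104002 (2016).
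\bibitem{BTZ} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. \textbf{69}, 1849 (1992).
\bibitem{Carlip} S. Carlip, Class. Quant. Grav. \textbf{12}, 2853 (1995).
\bibitem{MGN} S. Maurya, S. Gutti and R. Nigam, \emph{Volume of a rotating black hole in 2+1 dimensions}, arXiv:2202.09543.
\bibitem{Couch} J. Couch, S. Eccles, T. Jacobson and P. Nguyen, \emph{Holographic complexity and volume}, arXiv:1807.02186.
\bibitem{MZhang} M. Zhang, Phys. Lett. B \textbf{790}, 205 (2019).
\bibitem{Zhang} B. Zhang, Phys. Rev. D \textbf{92}, 081501 (2015).
\bibitem{WJL} X. Y. Wang, J. Jiang and W. B. Liu, Class. Quant. Grav. \textbf{35}, 215002 (2018).
\bibitem{AKK} S. Ali, M. A. Kamran and M. U. Khan, \emph{Entropy variation of rotating BTZ black hole under Hawking radiation}, arXiv:2012.08136.
\bibitem{Review} S. Ali, \emph{Aspects of the black hole interior volume and entropy}, arXiv:2509.03042; see also arXiv:2408.00452.
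\bibitem{RRSV} M. Radomirov, R. C. Rashkov, G. S. Stoilov and T. Vetsov, \emph{Optimal control theory of the (2+1)-dimensional BTZ black hole}, arXiv:2512.06931.
\bibitem{Zurek} W. H. Zurek, Phys. Rev. Lett. \textbf{49}, 1683 (1982).
\bibitem{Page83} D. N. Page, Phys. Rev. Lett. \textbf{50}, 1013 (1983).
\bibitem{KVM} E. Keski-Vakkuri and S. D. Mathur, \emph{Evaporating black holes and entropy}, arXiv:hep-th/9312194.
\bibitem{FPST} T. M. Fiola, J. Preskill, A. Strominger and S. P. Trivedi, \emph{Black hole thermodynamics and information loss in two dimensions}, arXiv:hep-th/9403137.
\bibitem{Landauer} S. W. Zhou, X. X. Zeng and W. B. Liu, \emph{Hawking radiation from a BTZ black hole viewed as Landauer transport}, arXiv:1106.0559.
\bibitem{HKLT} T. J. Hollowood, S. P. Kumar, A. Legramandi and N. Talwar, \emph{Grey-body factors, irreversibility and multiple island saddles}, arXiv:2111.02248.
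\bibitem{CCM} J. S. F. Chan, K. C. K. Chan and R. B. Mann, Phys. Rev. D \textbf{54}, 1535 (1996).
\bibitem{AIS} S. J. Avis, C. J. Isham and D. Storey, Phys. Rev. D \textbf{18}, 3565 (1978).
\bibitem{Steif} A. R. Steif, Phys. Rev. D \textbf{49}, R585 (1994).
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D \textbf{14}, 870 (1976).
\bibitem{Page76} D. N. Page, Phys. Rev. D \textbf{14}, 3260 (1976).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Quantum Mechanics: Non-Relativistic Theory}, 3rd ed. (Pergamon, 1977), \S25, Problem 4.
\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Wald} R. M. Wald, Commun. Math. Phys. \textbf{45}, 9 (1975).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007), formula 3.983.1.
\bibitem{Page18} D. N. Page, Phys. Rev. D \textbf{97}, 024004 (2018).
\end{thebibliography}
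\end{document}
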